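\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sbb}{\mathbb{S}^1}
\newcommand{\Tsf}{\mathsf{T}}
\newcommand{\Homeo}{\mathsf{Homeo}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\rot}{\mathsf{rot}}
\newcommand{\id}{\mathsf{id}}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\renewcommand{\theintrocor}{\Alph{introthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\begin{document}

\title[Short proofs for groups of homeomorphisms of flows]
{Short proofs for groups of piecewise linear homeomorphisms of flows}
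\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matte Bon and Triestino attached a group $\Tsf(\varphi)$ to each homeomorphism
$\varphi$ of a Stone space. They proved that it is finitely generated for
subshifts, that it is simple for minimal systems, and that for infinite minimal
systems all its actions on the circle have a fixed point. We give short proofs of
these theorems from textbook facts on Thompson's group $F$ and the rotation number.
The first two follow from one generation criterion, proved by linear interpolation.
The third follows from the pigeonhole principle, in a sharp form: the fixed point
property holds if and only if $\varphi$ has no periodic point.
\end{abstract}

\maketitle

\section{Introduction}

A countable group acts faithfully on the line by increasing homeomorphisms exactly
when it is \emph{left-orderable}, that is, when it carries a left-invariant total
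order. Hyde and Lodha \cite{HL} discovered that such a group can be both finitely
generated and simple. Soon afterwards Matte Bon and Triestino \cite{MBT} obtained a
family of examples from suspension flows, and showed that these cannot act on the
circle without fixing a point. The purpose of this note is to prove the theorems of
Matte Bon and Triestino by simpler means.

We keep their notation. A \emph{Stone system} $(X,\varphi)$ consists of a non-empty
totally disconnected compact Hausdorff space $X$, not necessarily metrisable, and a
homeomorphism $\varphi$ of $X$. Its \emph{suspension} $Y^\varphi$ is obtained from
$X\times\R$ by identifying $(x,t+1)$ with $(\varphi(x),t)$. We write $[x,t]$ for the
class of $(x,t)$, and $\Phi^s[x,t]=[x,t+s]$ for the suspension flow. The elements of
the group $\Tsf(\varphi)$ are homeomorphisms of $Y^\varphi$ which slide points along
the flow, locally by a dyadic piecewise linear map of the coordinate $t$
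(Definition~\ref{d-group}).

\subsection{Finite generation and simplicity}
A \emph{subshift} is the restriction of the shift to a non-empty closed invariant
subset of $A^\Z$, with $A$ finite. A system is \emph{minimal} when all its orbits
are dense. The next three statements are those of \cite{MBT}, with the same letters.

\begin{introthm}\label{t-fg}
The group $\Tsf(\varphi)$ is finitely generated whenever $(X,\varphi)$ is conjugate
to a subshift.
\end{introthm}

\begin{introthm}\label{t-simple}
The group $\Tsf(\varphi)$ is simple for every minimal Stone system $(X,\varphi)$.
\end{introthm}

\begin{introcor}\label{c-main}
Every infinite minimal subshift gives a finitely generated, simple, left-orderable
group $\Tsf(\varphi)$.
\end{introcor}

The proofs in \cite{MBT} work with one copy of Thompson's group $F$ for each flow
box. These copies are compared by an intersection lemma, two fragmentation lemmas
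and a lemma on moving intervals. To see that they generate $\Tsf(\varphi)$ for a
general system, one shows that $\Tsf(\varphi)$ is dense in a connected topological
group. Darbinyan and Steenbock \cite{DS} revisit the simplicity proof, building on
the same lemmas. A similar result for different groups is proved in \cite{HLR}.

Here we use only the interval $[0,1]$ and the time $1/4$ of the flow. An element is
determined, up to a locally constant map $X\to F$, by where it sends the section
$X\times\{0\}$. The possible images of this section are stable under dyadic convex
combinations, so one can walk from one to another in small steps. This gives a
generation criterion (Proposition~\ref{p-criterion}), with no fragmentation and no
topology on the group. What remains of each theorem is one commutator computation,
which is also used in \cite{MBT}. For simplicity it is the double commutator of
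Higman and Epstein \cite{Higman,Epstein}. For finite generation it is the use of
commutators to intersect clopen sets, as in Matui's work on topological full groups
\cite{Matui}.

\subsection{Actions of $\Tsf(\varphi)$ on the circle}
Theorem D of \cite{MBT} is the fixed point property below for infinite minimal
systems. Our argument needs only the absence of periodic points, an extension which
appears to be new.

\begin{introthm}\label{t-circle}
For a Stone system $(X,\varphi)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\varphi$ has no periodic point (for instance, the system is infinite and
minimal);
\item[(ii)] every action of $\Tsf(\varphi)$ by homeomorphisms of the circle has a
global fixed point.
\end{enumerate}
\end{introthm}

The proof in \cite{MBT} finds fixed points for germ-stabilisers from the theorems of
Margulis \cite{Margulis} and of Brin and Squier \cite{BS}. It then passes to a
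minimal action and builds a continuous equivariant map $\Sbb\to Y^\varphi$ through
the Chabauty space. Brum, Matte Bon, Rivas and Triestino
\cite[Example~14.9]{BMRT} recover the result from a more general theorem, again
using that $Y^\varphi$ is not path-connected. For the groups of Hyde and Lodha, the
fixed point property is obtained through quasimorphisms and bounded cohomology, in
\cite{HLNR} for actions which lift to the line and in \cite{FFL} for all actions.

We use none of these tools. Given a finite set $P\subset\Tsf(\varphi)$ and $k\ge3$,
we find $k$ points of the circle such that no element of $P$ moves any of them past
its neighbours. One of these points is then moved by at most $2/k$, and compactness
gives a fixed point. From \cite[Section~7]{MBT} we retain two ideas: cutting the
suspension along first returns, and writing an element as a product of two elements
with prescribed trivial germs.

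No lemma of \cite{MBT} is assumed below. The results of that paper on property
$(T)$, finite presentability and flow equivalence are not discussed here.

\section{Preliminaries on Thompson's group and circle homeomorphisms}

A \emph{dyadic interval} is an interval $[a,b]$ with $a<b$ in $\Z[1/2]$. A
\emph{dyadic map} is an increasing homeomorphism between dyadic intervals which has
the form $t\mapsto 2^mt+c$, with $m\in\Z$ and $c\in\Z[1/2]$, on each piece of a
finite subdivision into dyadic intervals. A homeomorphism of $\R$ is \emph{dyadic}
if its restrictions to dyadic intervals are. Thompson's group $F$ consists of the
dyadic maps of $[0,1]$ onto itself. We need three facts from
\cite[Lemma~4.2, Corollary~2.6, Theorems~4.1 and~4.5]{CFP}.
\begin{enumerate}
\item[(F1)] Between any two dyadic intervals there is a dyadic map.
\item[(F2)] The group $F$ is non-abelian and is generated by two elements.
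\item[(F3)] The derived subgroup $F'$ is simple. It consists of the elements which
are the identity near $0$ and near $1$.
\end{enumerate}
By (F1), a dyadic map whose domain and image lie in an open interval $J$ extends to
a dyadic homeomorphism with compact support in $J$. Also, every dyadic interval in
$(0,1)$ supports a copy of $F$. Thus $F'$ is non-abelian, hence perfect.

We also use Poincar\'e's rotation number $\rot\colon\Homeo_+(\Sbb)\to\R/\Z$ (see
\cite{Ghys}). It is invariant under conjugation, it is a homomorphism on every
abelian subgroup, and it vanishes exactly on the elements which have a fixed point.

\section{The group $\Tsf(\varphi)$ in coordinates}

From now on $(X,\varphi)$ is a Stone system. Since $X$ is compact, a locally
constant map on $X$ takes finitely many values.

\begin{dfn}[\cite{MBT}]\label{d-group}
A homeomorphism $\gamma$ of $Y^\varphi$ belongs to $\Tsf(\varphi)$ if:
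\begin{enumerate}
\item[(a)] $\gamma(y)=\Phi^{\tau(y)}(y)$ for some continuous function
$\tau\colon Y^\varphi\to\R$;
\item[(b)] every point has a neighbourhood $\{[x,t]:x\in C,\ t\in I\}$, with $C$
clopen and $I$ a dyadic interval, on which $\gamma[x,t]=[x,f(t)]$ for a single
dyadic map $f$.
\end{enumerate}
\end{dfn}

In \cite{MBT} condition (a) is phrased as being isotopic to the identity, which is
equivalent by \cite[Theorem~3.1]{BCE}.

It is convenient to lift everything to $X\times\R$. Let $G$ be the set of families
$g=(g_x)_{x\in X}$ of dyadic homeomorphisms of $\R$ such that
$x\mapsto g_x|_{[0,1]}$ is locally constant and
\begin{equation}\label{e-equiv}
g_x(n+t)=n+g_{\varphi^n(x)}(t)\qquad(x\in X,\ n\in\Z,\ t\in\R).
\end{equation}
For such a family, $|g_x(t)-t|$ is bounded on $X\times\R$, and $x\mapsto g_x|_I$ is
locally constant for every compact interval $I$. Hence $G$ is a group under
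$(gh)_x=g_xh_x$. It acts faithfully on $X\times\R$ by $g(x,t)=(x,g_x(t))$, and by
\eqref{e-equiv} this action descends to $Y^\varphi$.

To define an element of $G$ it suffices to prescribe dyadic maps $g_x|_{[0,1]}$,
locally constant in $x$, such that
\begin{equation}\label{e-glue}
g_x(1)=1+g_{\varphi(x)}(0).
\end{equation}
Indeed \eqref{e-equiv} then extends them to $\R$.

\begin{lem}\label{l-lift}
The action on $Y^\varphi$ defines a surjective homomorphism $G\to\Tsf(\varphi)$. It
is an isomorphism if $\varphi$ has no periodic point.
\end{lem}

\begin{proof}
The homeomorphism induced by $g\in G$ satisfies (b), and it satisfies (a) with
$\tau[x,t]=g_x(t)-t$. Conversely, given $\gamma$ and $\tau$ as in
Definition~\ref{d-group}, put $g_x(t)=t+\tau[x,t]$, so that \eqref{e-equiv} holds.
On a set $C\times I$ as in (b), the function $g_x(t)-f(t)$ is continuous and
integer-valued. So near each point of $X\times\R$, the value $g_x(t)$ is given by a
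single dyadic map of $t$. By compactness of $[0,1]$, the restriction $g_x|_{[0,1]}$
is dyadic and locally constant in $x$. Thus $g$ is an element of $G$ inducing
$\gamma$. Finally, if $x$ is not periodic then $t\mapsto[x,t]$ is injective, so
$\gamma$ determines $g_x$.
\end{proof}

\begin{lem}\label{l-lo}
If $(X,\varphi)$ is infinite and minimal, then $\Tsf(\varphi)$ is left-orderable.
\end{lem}

\begin{proof}
There is no periodic point, so $\Tsf(\varphi)\cong G$. Fix $x\in X$. If $g_x=\id$,
then $g_z=\id$ for all $z$ in the dense orbit of $x$, and so $g=\id$. Hence
$g\mapsto g_x$ embeds $G$ in $\Homeo_+(\R)$. The latter group is left-ordered by
comparing values lexicographically along an enumeration of the rationals.
\end{proof}

\section{A generation criterion}

Let $\rho\in G$ be the translation $\rho_x(t)=t+1/4$, and let
\[L=\{g\in G: g_x(0)=0\text{ for all }x\in X\}.\]
Restriction to $[0,1]$ identifies $L$ with the group of locally constant maps
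$X\to F$. For $f\in F$ and a clopen set $C\subset X$, let $f_C\in L$ be the map
equal to $f$ on $C$ and to $\id$ elsewhere. These elements generate $L$. We put
$F_C=\{f_C:f\in F\}$ and $F'_C=\{f_C:f\in F'\}$. With the convention
$[a,b]=aba^{-1}b^{-1}$, we have
\begin{equation}\label{e-rel}
f_{C\sqcup D}=f_Cf_D,\qquad [e_C,f_D]=[e,f]_{C\cap D},\qquad
\rho^4f_C\rho^{-4}=f_{\varphi(C)}.
\end{equation}
The first two relations are checked pointwise on $X$. The third holds because
\eqref{e-equiv} gives $(\rho^4g\rho^{-4})_x=g_{\varphi^{-1}(x)}$.

\begin{lem}[Interlacing Lemma]\label{l-interlace}
If $g,h\in G$ satisfy $g_x(0)<h_x(0)<g_x(1)$ for all $x\in X$, then
$g^{-1}h\in L\rho L$.
\end{lem}

\begin{proof}
The number $(g^{-1}h)_x(0)$ is dyadic, lies in $(0,1)$, and is locally constant in
$x$. By (F1) it equals $\ell_x(1/4)$ for some $\ell\in L$. Then
$(\ell\rho)^{-1}g^{-1}h\in L$.
\end{proof}

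\begin{lem}\label{l-generate}
The group $G$ is generated by $L$ and $\rho$.
\end{lem}

\begin{proof}
Let $g\in G$. After multiplying by a power of $\rho$, we may assume that
$s(x):=g_x(0)$ is positive for all $x$. Choose $\delta\in(0,1]$ such that
$g_x(1)-g_x(0)\ge\delta$ for all $x$. For dyadic $\lambda\in[0,1]$ we have
\[\bigl(1+\lambda s(\varphi(x))\bigr)-\lambda s(x)
=(1-\lambda)+\lambda\bigl(g_x(1)-g_x(0)\bigr)\ge\delta.\]
So by (F1) and \eqref{e-glue} there is $g^{(\lambda)}\in G$ such that
$g^{(\lambda)}_x$ maps $[0,1]$ onto $[\lambda s(x),1+\lambda s(\varphi(x))]$. We
take $g^{(0)}=\id$ and $g^{(1)}=g$. Choose $\varepsilon=2^{-m}\le1$ with
$\varepsilon\max s<\delta$. The Interlacing Lemma applies to each pair of
consecutive terms of $g^{(0)},g^{(\varepsilon)},g^{(2\varepsilon)},\dots,g^{(1)}$.
Hence $g\in(L\rho L)^{2^m}$.
\end{proof}

\begin{prop}\label{p-criterion}
Let $H\le G$ be a subgroup which is normalised by $\rho$ and contains $F'_C$ for
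every clopen set $C\subset X$. Then $H=G$.
\end{prop}

\begin{proof}
Suppose that $f\in F$ is supported in $[0,1/2]$ or in $[1/2,1]$. Conjugating $f_C$
by $\rho$ or by $\rho^{-1}$, respectively, replaces $f$ by a translate supported in
$[1/4,3/4]$. This conjugate lies in $F'_C$, so $f_C\in H$. By (F1), such elements
$f$ realise all germs of $F$ at $0$ and at $1$, so together with $F'$ they generate
$F$. Therefore $L\le H$.

The Interlacing Lemma for the pair $(\id,\rho^2)$ gives
$\rho^2\in L\rho L\subset H\rho$. Thus $\rho\in H$, and Lemma~\ref{l-generate}
concludes the proof.
\end{proof}

Taking $H=[G,G]$ gives the next statement. When $X$ is a point, Belk, Hyde and
Matucci \cite[Lemma~4.3]{BHM} prove it by a similar use of the translation by $1/4$.

\begin{cor}\label{c-perfect}
The group $G$ is perfect. In particular, all its actions on the circle preserve the
orientation.
\end{cor}

\section{Simplicity}

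\begin{proof}[Proof of Theorem \ref{t-simple}]
The group $\Tsf(\varphi)$ is non-trivial, as it contains $\Phi^{1/4}$. Let
$N\unlhd G$ be the preimage of a non-trivial normal subgroup of $\Tsf(\varphi)$, and
let $g\in N$ act non-trivially on $Y^\varphi$. The points $[x,t]$ with $0<t<1$ are
dense, so $g$ moves one of them. Hence there are a non-empty clopen set $C$ and a
dyadic interval $I\subset(0,1)$ such that the image $U$ of $C\times I$ in
$Y^\varphi$ is disjoint from $g(U)$. The preimage $W\subset X\times\R$ of $U$ is
then disjoint from $g(W)$.

Choose non-commuting $e,f\in F'$ supported in $I$, and let $D\subset C$ be clopen.
The elements $e_D$ and $f_D$ are supported in $W$. So $ge_D^{-1}g^{-1}$ is supported
in $g(W)$ and commutes with $f_D$, whence
\[[e,f]_D=[e_D,f_D]=[[e_D,g],f_D]\in N.\]
As $F'$ is simple, $F'_D\le N$. By \eqref{e-rel}, $F'_{\varphi^n(D)}\le N$ for all
$n\in\Z$.

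By minimality and compactness, finitely many translates of $C$ cover $X$. So every
clopen set $E$ is a finite disjoint union of sets $\varphi^n(D)$ with $D\subset C$
clopen, and \eqref{e-rel} gives $F'_E\le N$. By Proposition~\ref{p-criterion},
$N=G$.
\end{proof}

\section{Finite generation}

\begin{proof}[Proof of Theorem \ref{t-fg}]
We may assume that $X\subset A^\Z$ is a subshift. For $a\in A$ put
$C_a=\{x\in X:x_0=a\}$. Let $H$ be generated by $\rho$ and the groups $F_{C_a}$. By
(F2), it is generated by $2|A|+1$ elements.

Consider the family of clopen sets $C$ such that $F'_C\le H$. It contains every
$C_a$. By \eqref{e-rel} and the perfectness of $F'$, it is stable under finite
disjoint unions, finite intersections and $\varphi^{\pm1}$. So it contains the
cylinders $\bigcap_{|n|\le m}\varphi^{n}(C_{a_n})$, and then all clopen sets, as
these are finite disjoint unions of cylinders. By Proposition~\ref{p-criterion},
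$H=G$. Hence $G$ and its quotient $\Tsf(\varphi)$ are finitely generated.
\end{proof}

Corollary~\ref{c-main} follows from Theorems~\ref{t-fg} and~\ref{t-simple} and
Lemma~\ref{l-lo}.

\section{Actions on the circle}

We prepare the proof of Theorem~\ref{t-circle} with two lemmas. The first is close
to a statement of Matsumoto on commuting simple groups
\cite[Proposition~3.1]{Matsumoto}. Playing a minimal set without a common fixed
point against a commuting conjugate is an idea familiar from Helly-type arguments,
see Bridson \cite{Bridson}.

\begin{lem}\label{l-fix}
Let $C\subset X$ be a non-empty clopen set, and let $K$ be the group of locally
constant maps $C\to F'$. Every orientation-preserving action of $K$ on $\Sbb$ has a
global fixed point.
\end{lem}

\begin{proof}
Let $E\subset K$ be the set of elements which fix some point of $\Sbb$. We first
check that $E$ generates $K$. The group $K$ is generated by copies $F'_D$ of $F'$.
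In such a copy, take conjugate non-trivial elements $a,b$ with disjoint supports in
$(0,1)$. They commute, so $\rot(ab^{-1})=\rot(a)-\rot(b)=0$. Thus $E$ contains the
non-trivial element $ab^{-1}$ and its conjugates, and these generate the copy by
simplicity.

By compactness of $\Sbb$, it remains to show that every finite set $S\subset E$ has
a common fixed point. Let $S$ be a counterexample of minimal size, and pick
$s\in S$. The closed sets $A=\Fix(s)$ and $B=\Fix(S\setminus\{s\})$ are non-empty
and disjoint. Consider the components of $\Sbb\setminus(A\cup B)$ with one endpoint
in $A$ and the other in $B$. A shortest arc from $A$ to $B$ gives one, and there are
finitely many because each has length at least $d(A,B)>0$. So their endpoints form a
non-empty finite set $Q$.

The finitely many values taken by the elements of $S$ are supported in one dyadic
interval $I\subset(0,1)$. Choose $f\in F'$ with $f(I)\cap I=\emptyset$, and view it
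as a constant map in $K$. Every element of $fSf^{-1}$ commutes with $S$, so it
preserves $A$, $B$ and $Q$. It also has a fixed point. Cutting the circle there, we
obtain an increasing map of an interval preserving a finite set, so $Q$ is fixed
pointwise. Hence $S$ fixes every point of $f^{-1}(Q)$, a contradiction.
\end{proof}

The second lemma is Krieger's marker lemma \cite{Krieger}. For an infinite minimal
system, any sufficiently small non-empty clopen set would serve our purpose.

\begin{lem}[Marker Lemma]\label{l-marker}
Suppose that $\varphi$ has no periodic point, and let $N\ge1$. There is a clopen set
$C$ such that $C\cap\varphi^n(C)=\emptyset$ for $0<|n|\le N$, and
$X=\bigcup_{|n|\le N}\varphi^n(C)$.
\end{lem}

\begin{proof}
Cover $X$ by clopen sets $V_1,\dots,V_m$ which have the first property. Put
$C_0=\emptyset$ and
$C_i=C_{i-1}\cup\bigl(V_i\setminus\bigcup_{|n|\le N}\varphi^n(C_{i-1})\bigr)$. By
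induction each $C_i$ has the first property, and
$V_i\subset\bigcup_{|n|\le N}\varphi^n(C_i)$. Take $C=C_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-circle}]
A periodic point gives a closed orbit of the flow. This is a
$\Tsf(\varphi)$-invariant circle on which $\Phi^{1/4}$ fixes no point. So (ii)
implies (i).

Assume (i), so that $\Tsf(\varphi)\cong G$, and let $G$ act on $\Sbb=\R/\Z$. The
action preserves the orientation by Corollary~\ref{c-perfect}. For a finite set
$P\subset G$ and an integer $k\ge3$, consider the closed set
\[Z(P,k)=\{\theta\in\Sbb: d(g\theta,\theta)\le 2/k\text{ for all }g\in P\}.\]
These sets decrease as $P$ and $k$ increase, and their intersection is the set of
global fixed points. By compactness, it suffices to show that each of them is
non-empty.

Fix $P$ and $k$. Choose an integer $M\ge1$ such that $|g_x(t)-t|<M$ for all
$g\in P$, $x\in X$ and $t\in\R$. Let $C$ be given by the Marker Lemma for
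$N=(k+1)M$. The first return time $r(x)=\min\{n\ge1:\varphi^n(x)\in C\}$ is finite
and locally constant on $C$, where it exceeds $(k+1)M$. For $0\le i\le k$ put
\[K_i=\{g\in G: g_x\text{ is the identity near }iM\text{ for every }x\in C\}.\]

For every $x\in X$, the integers $n$ with $\varphi^n(x)\in C$ cut $\R$ into the
intervals $[n,n+r(\varphi^n(x))]$. So by \eqref{e-equiv}, giving an element $g$ of
$K_0$ amounts to giving the locally constant family $(g_x|_{[0,r(x)]})_{x\in C}$ of
dyadic self-maps, subject only to being the identity near both endpoints. By (F1)
and (F3), the group $K_0$ is therefore isomorphic to the group $K$ of
Lemma~\ref{l-fix}. So is its conjugate $K_i=\rho^{4iM}K_0\rho^{-4iM}$. Hence each
$K_i$ fixes a point $\theta_i\in\Sbb$. From now on the indices $i,j$ range over
$\{1,\dots,k\}$.

\begin{claim}
For every $g\in P$ and every $i$, there is $h\in G$ such that $h\theta_i=g\theta_i$
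and $h\theta_j=\theta_j$ for all $j\ne i$.
\end{claim}

\begin{proof}[Proof of Claim]
For $x\in C$, the points $iM$ and $g_x(iM)$ lie in the open interval
$J=((i-1)M,(i+1)M)\subset[0,r(x)]$. As $x$ varies in $C$, the maps $g_x$ have
finitely many germs at $iM$. Extend each germ to a dyadic homeomorphism with compact
support in $J$. By the description of $K_0$, these extensions define an element
$h\in K_0$. For $j\ne i$ we have $jM\notin J$, so $h\in K_j$. Moreover $h_x=g_x$
near $iM$ for all $x\in C$, so $h^{-1}g\in K_i$.
\end{proof}

If $\theta_i=\theta_j$ for some $i\neq j$, the claim shows that $P$ fixes this
point, and we are done. Otherwise, let $A_i$ be the component of
$\Sbb\setminus\{\theta_j:j\ne i\}$ which contains $\theta_i$. The element $h$ of the
claim preserves $A_i$, so $g\theta_i\in A_i$ for every $g\in P$. Each of the $k$
open arcs cut out by $\theta_1,\dots,\theta_k$ lies in exactly two of the $A_i$, so
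the lengths of the $A_i$ add up to $2$. Some $A_i$ thus has length at most $2/k$,
and then $\theta_i\in Z(P,k)$.
\end{proof}

\end{document}
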